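\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{tcolorbox}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\parskip \medskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\La}{\mathcal{L}_{\alpha}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\tilde{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathsf{L}}

\begin{document}

\title{Sharp rates in the local limit theorem for stable looptrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

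\begin{abstract}
Archer showed that the $\alpha$-stable looptree of mass $\ell$ converges in distribution to an infinite looptree, in the Gromov-Hausdorff-vague topology, as $\ell\to\infty$. We prove that balls around the root converge in total variation, and find the exact speed. Writing $\eps=r\ell^{-1/\alpha}$, the total variation distance between the balls of radius $r$ is $\kappa_d\eps+O(\eps^{\alpha})$ for the geodesic metric and $\kappa_R\eps^{\alpha-1}+O(\eps)$ for the resistance metric, and we identify both constants. In the geodesic case we expand the law of the ball to all orders. We also show that the optimal rate in the Wasserstein distance is $\ell^{-1/\alpha}$ for both metrics. As a consequence, we confirm a conjecture of Archer on the volume process.
\end{abstract}

\section{Introduction}
Stable looptrees are random compact metric spaces, one for each $\alpha\in(1,2)$, obtained by gluing cycles along the genealogy of a stable L\'evy excursion. Curien and Kortchemski constructed them in \cite{CK14}, and showed in \cite{CK15} that they describe the boundaries of large percolation clusters on random triangulations. They have since been used to build the scaling limit of planar maps with large faces \cite{CMR25}, and have been extended to more general coding functions \cite{Kha22,KM24}. Infinite discrete looptrees were studied in \cite{BS15,Ric18}.

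A stable looptree carries two natural metrics: the geodesic metric $d$ of \cite{CK14} and the effective resistance metric $R$ of \cite{Arc21}. They satisfy $\frac12d\le R\le d$, and we write $\dd$ for either of them. Let $\La^{\ell}$ be the stable looptree of mass $\ell$, with root $\rho$ and volume measure $\nu$. In \cite[Theorem 1.1]{Arc20}, Archer proved that $\La^\ell$ converges in distribution, for both metrics, to an infinite stable looptree $\La^{\infty}$ in the Gromov-Hausdorff-vague topology. More explicitly, let $\B_r(\cdot)$ denote the closed ball of radius $r$ around the root, with the restricted metric and measure. Then for almost every $r>0$,
\begin{equation}\label{eqn:archer}
\B_r(\La^{\ell})\overset{(d)}{\longrightarrow}\B_r(\La^{\infty})\qquad\text{as }\ell\to\infty
\end{equation}
in the pointed Gromov-Hausdorff-Prohorov topology.

The purpose of this article is to give the sharp quantitative form of (\ref{eqn:archer}). Let $D_{\dd}(r,\ell)$ be the total variation distance between the laws of $\B_r(\La^\ell)$ and $\B_r(\La^\infty)$, when both are defined using $\dd$. Equivalently, $1-D_{\dd}(r,\ell)$ is the largest probability with which the two balls can be made isometric, preserving roots and measures. In the statement below, $g(x)=p_1(-x)/p_1(0)$, where $p_1$ is the density at time $1$ of the underlying stable process, and $N$ is its It\^o excursion measure. The variable $Q$, defined in (\ref{eqn:Q}), is an explicit quadratic function of the loops that cross the boundary of the unit ball.

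\begin{theorem}\label{thm:TV}
The quantities $D_d(r,\ell)$ and $D_R(r,\ell)$ depend only on $\eps=r\ell^{-1/\alpha}$. As $\eps\downarrow0$,
\[
D_d(r,\ell)=\kappa_d\,\eps+O(\eps^{\alpha}),\qquad\qquad D_R(r,\ell)=\kappa_R\,\eps^{\alpha-1}+O(\eps),
\]
where the constants
\[
\kappa_d=\frac{|\Gamma(-1/\alpha)|}{4\,\Gamma(-2/\alpha)}\,N\big[|Q|\big],\qquad
\kappa_R=\frac{\Gamma(2\alpha)\,|\sin\pi\alpha|}{2\pi\,\Gamma(\alpha)^2}\int_0^\infty\frac{|g(x)-1|}{x^{\alpha}}\,dx
\]
are both positive and finite.
\end{theorem}

Thus the two metrics, although equivalent, give different rates. We do not have a closed form for $N[|Q|]$. The theorem also determines the whole range of radii on which $\La^\infty$ approximates $\La^\ell$.

\begin{corollary}\label{cor:range}
Let $\beta=1$ if $\dd=d$, and $\beta=\alpha-1$ if $\dd=R$.
\begin{enumerate}[(i)]
\item There are $c,C\in(0,\infty)$ such that $c(1\wedge\eps)^{\beta}\le D_{\dd}(r,\ell)\le C(1\wedge\eps)^{\beta}$ for all $r,\ell>0$. In particular, $D_{\dd}(r,\ell)\to0$ if and only if $r=o(\ell^{1/\alpha})$. Moreover, $D_{\dd}(r,\ell)\to1$ as $\eps\to\infty$.
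\item For each $\ell$, there is a coupling of $\La^\ell$ and $\La^\infty$ in which, almost surely, all sufficiently small balls around the two roots coincide.
\end{enumerate}
\end{corollary}

For the geodesic metric we can go beyond the first order. For $\ell\in(0,\infty]$, let $\bP^\ell$ be the law of $\B_1(\La^\ell)$; other radii follow by scaling. We write $\|\mu\|$ for the total mass of $|\mu|$.

\begin{theorem}\label{thm:expansion}
Let $\dd=d$. There are finite signed measures $(\mu_{j,k})_{j,k\ge0}$, given by (\ref{eqn:w}), such that $\mu_{0,0}=\bP^\infty$ and, for every $m>0$,
\[
\Big\|\,\bP^\ell-\sum_{j+\alpha k<m}\ell^{-j/\alpha-k}\,\mu_{j,k}\Big\|=O(\ell^{-m/\alpha})\qquad\text{as }\ell\to\infty .
\]
\end{theorem}

We also find the rate in the topology of (\ref{eqn:archer}), where the two metrics behave alike. Let $W_{\dd}(\ell)$ be the infimum, over all couplings, of the expected Gromov-Hausdorff-Prohorov distance between $\B_1(\La^\ell)$ and $\B_1(\La^\infty)$.

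\begin{theorem}\label{thm:W}
For both $\dd=d$ and $\dd=R$, there are $c,C\in(0,\infty)$ such that, for all sufficiently large $\ell$,
\[
c\,\ell^{-1/\alpha}\le W_{\dd}(\ell)\le C\,\ell^{-1/\alpha}.
\]
\end{theorem}

Finally, let $V^\ell_t$ be the mass of $\B_t(\La^\ell)$. It is shown in \cite[Section 6.3]{Arc20} that the finite dimensional distributions of $(r^{-\alpha}V^1_{rt})_{t\ge0}$ converge to those of $V^\infty$ as $r\downarrow0$. It is conjectured there that these processes are continuous, and that the convergence holds for the topology of uniform convergence on compact sets.

\begin{corollary}\label{cor:volume}
For each $\ell\in(0,\infty]$, the process $V^\ell$ is almost surely continuous. For all $r,T>0$, the total variation distance between the laws of $(r^{-\alpha}V^1_{rt})_{t\le T}$ and $(V^\infty_t)_{t\le T}$ on $C([0,T],\R)$ is at most $C(rT)^\beta$.
\end{corollary}

Strong forms of local convergence are known for related spaces. Curien and Le Gall \cite{CLG14} coupled the Brownian map and the Brownian plane so that small balls agree with high probability. Abraham and Delmas \cite{AD26} recently coupled conditioned L\'evy trees with the continuum Kesten tree, and obtained strong local convergence under the conditioning by mass. In view of this, and of the absolute continuity argument by which (\ref{eqn:archer}) is proved in \cite{Arc20}, convergence in total variation is to be expected. The new content of our results lies in the rates; we are not aware of any earlier rate in (\ref{eqn:archer}).

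The reason for the two exponents is as follows. A ball of radius $r$ in $\La^\infty$ meets a loop of length of order $\ell^{1/\alpha}$ with probability of order $\eps^{\alpha-1}$, and such loops are sensitive to the conditioning on the mass. The resistances between three points of a loop determine its length, so the resistance ball detects this. The geodesic ball sees only a straight segment of such a loop. When we average over the hidden length, the term of order $\eps^{\alpha-1}$ cancels exactly.

The description of an infinite local limit by size-biasing goes back to Kesten \cite{Kes86}. The cancellation is an instance of a principle familiar from singularity analysis \cite{FO90}, that analytic terms of a transform do not contribute to tail asymptotics. We use (\ref{eqn:archer}) only once, to identify our limit with $\La^\infty$.

The paper is organised as follows. Sections \ref{sctn:prelim} and \ref{sctn:background} recall what we need on L\'evy excursions and looptrees. In Section \ref{sctn:cut} we cut a looptree at a fixed distance from its root, prove a Markov property, and deduce a formula for the law of the ball. We prove Theorems \ref{thm:TV}, \ref{thm:expansion} and \ref{thm:W} in Section \ref{sctn:limits}, and the two corollaries in Section \ref{sctn:applications}.

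The letters $c$ and $C$ stand for positive finite constants whose values may vary. They depend only on $\alpha$ and, where relevant, on the order of a moment or an expansion.

\section{Preliminaries}\label{sctn:prelim}
\subsection{The Gromov-Hausdorff-Prohorov topology}
Let $\mathbb{F}^c$ be the set of compact metric spaces equipped with a root and a finite Borel measure, up to isometries preserving both. The distance $d_{GHP}$ between two such spaces is the infimum, over isometric embeddings into a common space, of the sum of the Hausdorff distance, the Prohorov distance and the distance between the roots. It makes $\mathbb{F}^c$ a Polish space \cite{ADH13}. The total mass, denoted by $V$, is a $1$-Lipschitz function on $\mathbb{F}^c$. For a fixed space, $r\mapsto\B_r$ is right-continuous.

We will use the following consequence of Lusin's separation theorem. Given a Borel map from a standard Borel space to $\mathbb{F}^c$, any real Borel function that is constant on its fibres is a Borel function of that map. Therefore, to show that a random variable is a measurable function of a ball, it suffices to show that the ball determines it outside a null set.

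\subsection{Stable L\'evy excursions}
We refer to \cite{Ber96} and \cite[Section 3.1]{CK14} for the facts in this section. Let $X$ be the spectrally positive stable process with $\mathbb{E}[e^{-\lambda X_t}]=e^{t\lambda^\alpha}$. Its L\'evy measure is $\Pi(dx)=x^{-1-\alpha}dx/\Gamma(-\alpha)$ on $(0,\infty)$, and we write $p_t$ for the density of $X_t$. Let $N$ be the It\^o measure of the excursions $\omega$ of $X$ above its infimum, with minus the infimum as local time. The lifetime $\zeta$ has density
\[
n(\ell)=\ell^{-1-1/\alpha}/|\Gamma(-1/\alpha)|
\]
under $N$, and $N=\int N_{(\ell)}\,n(\ell)\,d\ell$, where $N_{(\ell)}$ is the law of the excursion of lifetime $\ell$. The scaling property reads $N[F(\omega)]=r^{-1}N[F(r\,\omega(\cdot/r^\alpha))]$. In particular $N(\sup\omega>r)=C/r$.

A \emph{forest of length $y$} is a Poisson point measure of pairs $(x,\omega)$ with intensity $\one_{[0,y]}(x)\,dx\,N(d\omega)$. The sum $\tau_y$ of its lifetimes is distributed as the hitting time of $-y$ by $X$. Hence $\mathbb{E}[e^{-\lambda\tau_y}]=e^{-y\lambda^{1/\alpha}}$, and by Kendall's identity $\tau_y$ has density
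\begin{equation}\label{eqn:q}
q_y(t)=\frac{y}{t}\,p_t(-y)=y\,n(t)\,g(yt^{-1/\alpha}).
\end{equation}
We set $q_y(t)=0$ if $t\le0$ or $y=0$. The function $g$ is smooth with $g(0)=1$, and $g(x)$, $g'(x)$ and $xg'(x)$ are bounded on $[0,\infty)$ (see \cite[Chapter 2]{Zol86}).

\begin{lemma}\label{lem:cancel}
We have $\int_0^\infty(g(x)-1)\,x^{-\alpha}\,dx=0$.
\end{lemma}
\begin{proof}
By (\ref{eqn:q}),
\[
e^{-y\lambda^{1/\alpha}}-1+y\lambda^{1/\alpha}=\int_0^\infty(1-e^{-\lambda t})\,y\,n(t)\big(1-g(yt^{-1/\alpha})\big)\,dt .
\]
The integral of the left-hand side against $\Pi(dy)$ equals $\lambda$. Take twice the resulting identity at $\lambda=1$ and subtract the identity at $\lambda=2$. The double integral that remains converges absolutely, and substituting $y=xt^{1/\alpha}$ gives
\[
0=\int_0^\infty(1-e^{-t})^2\,t^{-2}\,dt\int_0^\infty(1-g(x))\,x^{-\alpha}\,dx.\qedhere
\]
\end{proof}

\section{Background on stable looptrees}\label{sctn:background}
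\subsection{Compact and infinite looptrees}
Let $\omega$ be an excursion, with jumps $\Delta_u=\omega_u-\omega_{u-}$. Write $u\preceq t$ if $u\le t$ and $x_u^t:=\inf_{[u,t]}\omega-\omega_{u-}\ge0$. For a jump time $u$, let $\pi_u(t)\in\R/\Delta_u\mathbb{Z}$ equal $x_u^t$ if $u\preceq t$, and $0$ otherwise. Let $\gamma$ be the $1$-periodic function given on $[0,1]$ by
\[
\gamma(z)=z\wedge(1-z)\quad\text{if }\dd=d,\qquad\qquad\gamma(z)=z(1-z)\quad\text{if }\dd=R.
\]
The definitions in \cite[Section 2.3]{CK14} and \cite{Arc21} can then be written together as
\begin{equation}\label{eqn:metric}
\dd(s,t)=\sum_{u:\,\Delta_u>0}\Delta_u\,\gamma\Big(\frac{\pi_u(s)-\pi_u(t)}{\Delta_u}\Big),
\end{equation}
in which every summand is a pseudodistance. The looptree coded by $\omega$ is the quotient of $[0,\zeta]$ by $\dd$. We write $\bp$ for the projection, $\rho=\bp(0)$ for the root, and $\nu$ for the image of Lebesgue measure. We set $H(v)=\dd(\rho,v)$ and $H_t=H(\bp(t))$, and note that $H_t\le\omega_t$.

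Under $N_{(\ell)}$ this construction gives $\La^\ell$. Applied to a two-sided stable process, it gives $\La^\infty$. Multiplying distances by $a$ and masses by $a^\alpha$ turns $\La^\ell$ into a copy of $\La^{a^\alpha\ell}$, also when $\ell=\infty$ \cite[Proposition 4.1]{Arc20}. This proves the first assertion of Theorem \ref{thm:TV}.

We recall some geometry from \cite{CK14}. The looptree is compact, and is geodesic for $d$. Each jump time $u$ codes a \emph{loop} $\C_u$ of length $\Delta_u$, whose closest point to $\rho$ is its \emph{base point} $\bp(u)=\pi_u(\rho)$. Distinct loops are disjoint. The map $\pi_u$ induces a retraction onto $\C_u$, whose fibres are attached to $\C_u$ at single points. That is, if $\pi_u(v)\ne\pi_u(w)$ then
\begin{equation}\label{eqn:glue}
\dd(v,w)=\dd(v,\pi_u(v))+\dd(\pi_u(v),\pi_u(w))+\dd(\pi_u(w),w).
\end{equation}
In this case we say that $\C_u$ \emph{separates} $v$ and $w$.

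\begin{lemma}\label{lem:separate}
Two distinct points that do not lie on a common loop are separated by infinitely many loops.
\end{lemma}
\begin{proof}
Otherwise, choose such a pair $(v,w)$ with the fewest separating loops. By (\ref{eqn:metric}) there is at least one, say $\C_u$, and we may assume that $v\notin\C_u$. Since loops are disjoint, $v$ and $\pi_u(v)$ do not lie on a common loop. The equality (\ref{eqn:glue}) must hold for each summand of (\ref{eqn:metric}), so every loop separating $v$ and $\pi_u(v)$ also separates $v$ and $w$. As $\C_u$ does not separate $v$ and $\pi_u(v)$, this contradicts minimality.
\end{proof}

\subsection{Decompositions under the It\^o measure}\label{sctn:decomp}
We will use three standard descriptions of the looptree under $N$.

\textbf{Markov property.} Given the past at a stopping time $t$, the rest of $\omega$ codes a forest of length $\omega_t=\sum_{u\preceq t}x_u^t$. The corresponding looptrees are grafted along the unexplored arcs $[0,x_u^t]$ of the loops $\C_u$, $u\preceq t$.

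\textbf{Insertion formula.} For a jump time $u$, let $\omega^u$ be obtained from $\omega$ by deleting the path between $u$ and the first return to $\omega_{u-}$. Let $\mathcal{P}_u$ record the excursions of the deleted path above its running infimum, with their positions in $[0,\Delta_u]$. The compensation formula, and the strong Markov property at both ends of the deleted path, give
\begin{equation}\label{eqn:insert}
N\Big[\sum_{u:\,\Delta_u>0}F(\omega^u,u,\Delta_u,\mathcal{P}_u)\Big]=\int N(d\omega)\int_0^{\zeta}dt\int\Pi(dx)\,\mathbb{E}\big[F(\omega,t,x,\mathcal{P}^x)\big]
\end{equation}
for $F\ge0$, where $\mathcal{P}^x$ is a forest of length $x$ (cf.\ \cite{Mie05}). The right-hand side describes the looptree obtained by attaching, at $\bp(t)$, a loop of length $x$ that carries the forest $\mathcal{P}^x$.

\textbf{Spinal decomposition} (\cite[Proposition 3.1.3 and Corollary 3.1.6]{DLG02}; see also \cite[Section 3.1]{KM24}). Let $(a_i,x_i,z_i)$ be the atoms of a Poisson measure on $\R_+\times\R_+\times[0,1]$ with intensity $da\,x\Pi(dx)\,dz$. Under $N(d\omega)\one_{\{t<\zeta\}}dt$, consider the ordered family $(\Delta_u,x_u^t/\Delta_u)$ indexed by the jump times $u\preceq t$. It is distributed as the family $(x_i,z_i)_{a_i\le a}$, ordered by $a_i$, where $a$ is sampled from Lebesgue measure on $\R_+$. Given this family, $\zeta$ is distributed as $\tau_y$ with $y=\sum_{u\preceq t}\Delta_u$.

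We define the subordinators
\[
\sH_a=\sum_{a_i\le a}x_i\gamma(z_i),\qquad \sS_a=\sum_{a_i\le a}x_i,\qquad \sL_a=\sum_{a_i\le a}(x_i\wedge4).
\]
Then $\mathbb{E}[e^{-\sH_a-s\sS_a}]=e^{-a\Phi(s)}$, where $\Phi(s)=\alpha\int_0^1(s+\gamma(z))^{\alpha-1}dz$. The subordinator $\sH$ is stable, with Laplace exponent $\Phi(0)\lambda^{\alpha-1}$, and in particular it passes each fixed level by a jump. The spinal decomposition gives
\begin{equation}\label{eqn:U}
U(r):=N\Big[\int_0^\zeta\one_{\{H_t\le r\}}dt\Big]=\frac{r^{\alpha-1}}{\Phi(0)\Gamma(\alpha)},\qquad
N\Big[e^{-\lambda\zeta}\int_0^\zeta e^{-H_t}dt\Big]=\frac1{\Phi(\lambda^{1/\alpha})}.
\end{equation}
Here $U(dh)$ is the potential measure of $\sH$.

\section{Cutting a looptree at a fixed radius}\label{sctn:cut}
In this section we work under $N$, with either metric. By scaling it is enough to treat the radius $1$. We write $\B$ for the unit ball and $V$ for its mass, and abbreviate $F(\B)$ to $F$.

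\begin{tcolorbox}[colback=white]
\textbf{Cut Loops}
\begin{enumerate}
\item For $b,x>0$, let $y(b,x)$ be the Lebesgue measure of $\{a\in[0,x]:x\gamma(a/x)>b\}$. This equals $(x-2b)_+$ if $\dd=d$, and $\sqrt{x(x-4b)_+}$ if $\dd=R$. In both cases
\begin{equation}\label{eqn:inner}
0\le x-y(b,x)\le x\wedge4b.
\end{equation}
\item For a loop with $H_u<1$, set $b_u=1-H_u$ and $y_u=y(b_u,\Delta_u)$. The loop is \emph{cut} if $y_u>0$. It then consists of an \emph{inner arc} $\C_u\cap\B$ and an \emph{outer arc} of length $y_u$. Let $\sigma_u$ be the total mass of the looptrees grafted to the outer arc.
\item Label the cut loops $i=1,2,\dots$ in decreasing order of $b_u$, breaking ties by time. This is possible because $\Delta_u>2b_u$. Set
\[
Y=\sum_iy_i,\qquad Y_2=\sum_{i\ne j}y_iy_j,\qquad S=\sum_ib_i,\qquad A=\{Y>0\}.
\]
\item If $\dd=d$, call a cut loop \emph{long} if $\Delta_i\ge4b_i$, and \emph{short} otherwise. Set $\hat\Delta_i=\Delta_i\wedge4b_i$ if $\dd=d$, and $\hat\Delta_i=\Delta_i$ if $\dd=R$. Let $\G$ be the $\sigma$-field generated by $\B$ and the sequence $(b_i,\hat\Delta_i)_i$.
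\end{enumerate}
\end{tcolorbox}

Note that $N(A)\le N(\sup\omega>1)<\infty$.

\subsection{The Markov property at the boundary}
\begin{lemma}\label{lem:mass}
We have $N[Y]=1$, and $\zeta=V+\sum_i\sigma_i$ holds $N$-almost everywhere.
\end{lemma}
\begin{proof}
By (\ref{eqn:insert}), $N[Y]=\int_0^1U(dh)\int y(1-h,x)\,\Pi(dx)$. The inner integral is the mass that the L\'evy measure of $\sH$ gives to $(1-h,\infty)$. Hence $N[Y]$ is the probability that $\sH$ passes level $1$ by a jump, which is $1$.

The looptrees grafted to the outer arcs lie outside $\B$. Those of different cut loops are disjoint, because the base point of every cut loop is in $\B$. Conversely, by the spinal decomposition and the same property of $\sH$, almost every $t$ with $H_t>1$ has an ancestor $u$ such that $H_u<1<H_u+\Delta_u\gamma(x_u^t/\Delta_u)$. Such a $t$ is counted in $\sigma_u$.
\end{proof}

\begin{proposition}\label{prop:markov}
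Under $N(\,\cdot\mid A)$ and given $\G$, the pairs $(\Delta_i,\sigma_i)$ are independent, with the following laws. If $\dd=d$ and loop $i$ is long, then $\Delta_i/(4b_i)$ has density $\alpha x^{-1-\alpha}$ on $[1,\infty)$. Otherwise $\Delta_i=\hat\Delta_i$. In all cases, given $\Delta_i$, the variable $\sigma_i$ is distributed as $\tau_{y_i}$.
\end{proposition}
\begin{proof}
Fix $i$, and suppose first that $\dd=d$ and loop $i$ is long. Let $F\ge0$ be a function of the variables generating $\G$ and of the pairs $(\Delta_j,\sigma_j)_{j\ne i}$, and let $\varphi\ge0$. We write $N[F\varphi(\Delta_i,\sigma_i);\,i\text{ is long}]$ as the integral of a sum over jump times, and apply (\ref{eqn:insert}).

With $b=1-H_t$, the inserted loop has length $x\ge4b$. Its forest splits into two independent forests, one on the outer arc and one on the inner arc, which we identify with $[-b,b]$. The law of the inner forest does not depend on $x$. Since $x\ge4b$, the restriction of $d$ to the inner arc is the Euclidean metric. Hence the ball, the label of the inserted loop, and the triples $(b_j,\Delta_j,\sigma_j)$ of the other cut loops are functions of $\omega$, $t$ and the inner forest alone. The same is then true of $F$. Integrating over $x$ and the outer forest therefore replaces $\varphi$ by its mean under the stated law. Applying (\ref{eqn:insert}) in reverse, we find that this is the conditional law of $(\Delta_i,\sigma_i)$ given $\G$ and all the other pairs.

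In the remaining cases the argument is the same, except that we keep $x$ fixed and integrate only over the outer forest. Since the conditional law of each pair given $\G$ and all the others depends only on $\G$, the pairs are conditionally independent.
\end{proof}

The next lemma shows that the variables used to define $\G$ can be read from the ball.

\begin{lemma}\label{lem:read}
Outside an $N$-null set, the isometry class of the rooted space $\B$ determines the collection of pairs $(b_i,\hat\Delta_i)$.
\end{lemma}
\begin{proof}
Let $B^\circ=\{v:H(v)<1\}$, and let $v,w$ be distinct points of $B^\circ$. If $\C_u$ separates them, then one of $\pi_u(v),\pi_u(w)$ differs from the base point, so (\ref{eqn:glue}) gives
\begin{equation}\label{eqn:base}
H_u\le H(v)\vee H(w)<1.
\end{equation}

\emph{The geodesic metric.} We claim that $v$ and $w$ lie on a common cut loop if and only if exactly one simple arc in $\B$ joins them. There is always at least one, since geodesics to the root stay in $\B$. By (\ref{eqn:glue}), $\pi_u$ is continuous, and is locally constant off $\C_u$. Hence a simple arc cannot leave $\C_u$ and return to it. It follows that if $\C_u$ separates $v$ and $w$, then any simple arc between them meets $\C_u$ in exactly one of the two arcs between $\pi_u(v)$ and $\pi_u(w)$.

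If $v$ and $w$ lie on a common cut loop, only one of these two arcs is contained in $\B$, which gives uniqueness. Otherwise they are separated by a loop contained in $\B$. Indeed, either they lie on a common uncut loop, or Lemma \ref{lem:separate} provides arbitrarily small separating loops satisfying (\ref{eqn:base}). Going around this loop the other way gives a second simple arc, and the claim follows.

As loops are disjoint, the claim identifies the sets $\C_i\cap B^\circ$. Such a set is at distance $1-b_i$ from the root, and has diameter $2b_i\wedge\frac12\Delta_i=\frac12\hat\Delta_i$.

\emph{The resistance metric.} If three points divide a loop of length $\Delta$ into arcs of lengths $a_1,a_2,a_3>0$, the three defects in the triangle inequality are
\begin{equation}\label{eqn:defects}
2a_1a_2/\Delta,\qquad 2a_2a_3/\Delta,\qquad 2a_3a_1/\Delta .
\end{equation}
We claim that $v$ and $w$ lie on a common loop if and only if no $z\in\B\setminus\{v,w\}$ satisfies $R(v,z)+R(z,w)=R(v,w)$.

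Suppose that $v,w\in\C_u$ and that this equality holds. It then holds for each summand of (\ref{eqn:metric}). This forces $\pi_{u'}(z)=\pi_{u'}(v)=\pi_{u'}(w)$ for $u'\ne u$, and $\pi_u(z)\in\{v,w\}$ by (\ref{eqn:defects}). Hence $z\in\{v,w\}$. Conversely, if $v$ and $w$ are on no common loop, take a separating loop $\C_u$ with, say, $v\notin\C_u$. Then $z=\pi_u(v)$ differs from $v$ and $w$, and satisfies the equality by (\ref{eqn:glue}). It lies in $\B$, because either it is the base point and (\ref{eqn:base}) applies, or $H(z)\le H(v)$ by (\ref{eqn:glue}).

The claim identifies the sets $\C_u\cap B^\circ$ for all loops with $H_u<1$. The distance from such a set to the root gives $b_u$. Any three of its points give $\Delta_u$, since the numbers (\ref{eqn:defects}) determine the ratios of the $a_i$, and then $\Delta$.
\end{proof}

\subsection{Moment bounds}
\begin{lemma}\label{lem:moments}
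For every integer $k\ge0$, the integrals $N[(V+S)^{k+1}]$, $N[YV^k]$ and $N[Y_2V^k]$ are finite.
\end{lemma}
\begin{proof}
Consider the random measure $\xi(dt)=\one_{\{H_t\le1\}}dt+\sum_{u\text{ cut}}\Delta_u\delta_u(dt)$ on $[0,\zeta]$, and set $\xi^{[k]}=\xi^{\otimes k}(t_1<\dots<t_k)$ and $\xi^{[0]}=1$. Since $y_i\le\Delta_i$ and $b_i\le1\wedge\Delta_i$, each variable in the statement is bounded by a finite linear combination of the $\xi^{[j]}$, $j\ge1$. We prove by induction on $k\geq1$ that $N[\xi^{[k]}]<\infty$.

Suppose that this holds for $1\le j<k$. Let $\xi_r$ be the measure defined in the same way using the radius $r$. By scaling, $N[\xi_r^{[j]}]\le r^{j-1}N[\xi^{[j]}]\le C$ for $r\le1$ and $1\le j<k$.

Now condition on the past at a stopping time $t$, and use the Markov property of Section \ref{sctn:decomp}. The restriction $\xi_{>t}$ of $\xi$ to $(t,\zeta]$ is a concatenation of measures $\xi_{1-h}(\omega')$, one for each excursion $\omega'$ of the forest that is grafted at a distance $h<1$ from the root. By (\ref{eqn:inner}), these excursions are grafted along a set of length at most $L_t=\sum_{u\preceq t}(\Delta_u\wedge4)$. We group the $k-1$ times in $\xi_{>t}^{[k-1]}$ according to the excursion that contains them. The multivariate Mecke formula then shows that the conditional mean of $\xi_{>t}^{[k-1]}$ is at most $C(1+L_t)^{k-1}$.

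Since $\xi$ is an optional random measure, it follows that
\[
N[\xi^{[k]}]\le C\,N\Big[\int(1+L_t)^{k-1}\xi(dt)\Big]\le C\,N\Big[\int_0^\zeta\one_{\{H_t<1\}}(1-H_t)^{1-\alpha}(5+L_t)^{k-1}dt\Big].
\]
For the atoms of $\xi$ we used (\ref{eqn:insert}) and $\int_{2b}^\infty x\,\Pi(dx)=Cb^{1-\alpha}$. Now $b^{1-\alpha}$ is a constant multiple of the tail at $b$ of the L\'evy measure of $\sH$. By the spinal decomposition and the compensation formula, the last integral is therefore a constant multiple of $\mathbb{E}[(5+\sL_{T-})^{k-1}]$, where $T$ is the time at which $\sH$ passes $1$. This is finite, because $\sL$ is a subordinator with bounded jumps and $T$ has an exponential tail.
\end{proof}

\subsection{The law of the ball}
From now on $\eps=\ell^{-1/\alpha}$, and $\bP^\ell(F)$ denotes the integral of $F$ against $\bP^\ell$.

\begin{proposition}\label{prop:density}
For every $\ell\in(0,\infty)$ and every measurable $F\ge0$ on $\mathbb{F}^c$,
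\begin{equation}\label{eqn:density}
\bP^\ell(F\one_{\{V<\ell\}})=\frac{N[F\,q_Y(\ell-V)]}{n(\ell)},\qquad\qquad\bP^\infty(F)=N[FY].
\end{equation}
Moreover, as $\ell\to\infty$, we have $\bP^\ell(V>\ell/2)=O(\ell^{-k})$ for every $k$, and
\begin{equation}\label{eqn:reduce}
\bP^\ell(F)=N\big[F\,Y g(\eps Y)\big]+O(\eps^\alpha)
\end{equation}
uniformly over measurable $F$ with $|F|\le1+V$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:mass} and Proposition \ref{prop:markov}, $\zeta=V$ off $A$. On $A$, the conditional law of $\zeta-V$ given $\G$ and all the $\Delta_i$ is that of $\tau_Y$. Hence, for each $F$, the first identity in (\ref{eqn:density}) holds for almost every $\ell$.

To obtain it at a given $\ell_0$, it suffices to consider bounded continuous $F$ that vanish on $\{V\ge\ell_0-\eta\}$ for some $\eta>0$. For such $F$ both sides are left-continuous at $\ell_0$. For the right-hand side this follows by dominated convergence, as $q_Y(t)\le CYn(t)$. For the left-hand side it holds because $\B_1(\La^\ell)$ is a rescaled copy of $\B_{\eps}(\La^1)$, and closed balls are right-continuous in the radius.

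The same scaling shows that $\bP^\ell(V>\ell/2)$ is the probability that $\B_\eps(\La^1)$ has mass greater than $\frac12$. It is therefore non-increasing in $\ell$, so that
\[
\bP^\ell(V>\ell/2)\int_{\ell/2}^\ell n(s)\,ds\le N(V>\ell/4).
\]
By Lemma \ref{lem:moments}, the right-hand side decays faster than any power of $\ell$.

On $\{V\le\ell/2\}$, set $\theta=(1-V/\ell)^{-1/\alpha}$. By (\ref{eqn:q}), $q_Y(\ell-V)/n(\ell)=Y\theta^{1+\alpha}g(\theta\eps Y)$. Since $g(x)$ and $xg'(x)$ are bounded, this differs from $Yg(\eps Y)$ by at most $CYV/\ell$. On $\{V>\ell/2\}$ we have $Yg(\eps Y)\le CYV/\ell$. The error in (\ref{eqn:reduce}) is therefore at most
\[
C\ell^{-1}N[YV(1+V)]+(1+\ell)\,\bP^\ell(V>\ell/2)=O(\eps^\alpha).
\]

Finally, (\ref{eqn:reduce}) gives $\bP^\ell(F)\to N[FY]$ for bounded $F$. Rescaling (\ref{eqn:archer}) from one admissible radius shows that $\bP^\ell\to\bP^\infty$ weakly. This proves the second identity in (\ref{eqn:density}).
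\end{proof}

\section{Limit theorems}\label{sctn:limits}
\subsection{Proof of Theorem \ref{thm:TV} for the resistance metric}
By Lemma \ref{lem:read}, $Y$ is a function of the ball when $\dd=R$. Set $\varphi=|g-1|$, which is Lipschitz and vanishes at $0$. Proposition \ref{prop:density} gives
\[
2D_R(1,\ell)=N[Y\varphi(\eps Y)]+O(\eps^\alpha).
\]
We have $|Y\varphi(\eps Y)-\sum_iy_i\varphi(\eps y_i)|\le C\eps Y_2$, and $N[Y_2]<\infty$ by Lemma \ref{lem:moments}. Hence, by (\ref{eqn:insert}),
\[
2D_R(1,\ell)=\int_0^1U(dh)\int\Pi(dx)\,y\,\varphi(\eps y)+O(\eps),\qquad\text{where }y=y(1-h,x).
\]
By (\ref{eqn:inner}), $|y\varphi(\eps y)-x\varphi(\eps x)|\le C\eps x(x\wedge4)$, and $x(x\wedge4)$ is $\Pi$-integrable. We may therefore replace $y$ by $x$, which gives
\[
2D_R(1,\ell)=\frac{U(1)}{\Gamma(-\alpha)}\,\eps^{\alpha-1}\int_0^\infty\varphi(x)\,x^{-\alpha}dx+O(\eps).
\]
The integral is positive and finite. To evaluate the prefactor, use (\ref{eqn:U}) with $\Phi(0)=\alpha\Gamma(\alpha)^2/\Gamma(2\alpha)$, together with $\Gamma(1+\alpha)\Gamma(-\alpha)=\pi/|\sin\pi\alpha|$. \qed

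\subsection{Proof of Theorem \ref{thm:expansion} and of Theorem \ref{thm:TV} for the geodesic metric}
Here $\dd=d$, and we work on the event $A$. For $\operatorname{Re}z>0$, the identity $\int_0^\infty(e^{-zx}-1+zx)x^{-1-\alpha}dx=\Gamma(-\alpha)z^\alpha$ and a series expansion on $[0,1]$ give
\begin{equation}\label{eqn:pareto}
\int_1^\infty e^{-zx}\,\alpha x^{-1-\alpha}dx=\sum_{k\ge0}\frac{\alpha}{\alpha-k}\frac{(-z)^k}{k!}+\alpha\Gamma(-\alpha)z^\alpha .
\end{equation}
We will apply this with $z=4b_i\lambda^{1/\alpha}$. The key point is that the only non-analytic term, $z^\alpha$, then becomes linear in $\lambda$. Accordingly, we define
\begin{align*}
\chi(s,\lambda)&=e^{2s}\Big(\sum_{k\ge0}\frac{\alpha}{\alpha-k}\frac{(-4s)^k}{k!}+4^\alpha\alpha\Gamma(-\alpha)\lambda\Big),\\
G(s,\lambda)&=e^{-\lambda V}\prod_{i\text{ short}}e^{-sy_i}\prod_{i\text{ long}}\chi(b_is,b_i^\alpha\lambda)=\sum_{j,k\ge0}G_{j,k}\,s^j\lambda^k .
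\end{align*}
For a suitable constant $K\ge2$, the Taylor coefficients of $\chi$ are bounded in absolute value by those of $e^{K(s+\lambda)}$. Recall that $b_i\le1$, and that $y_i<2b_i$ for short loops. It follows that $G$ is entire, and that
\begin{equation}\label{eqn:Gbound}
|G_{j,k}|\le\frac{Z^{j+k}}{j!\,k!},\qquad\text{where }Z=1+V+KS.
\end{equation}
By Lemma \ref{lem:moments}, $Z$ has finite moments of all orders on $A$. Since $y_i=\Delta_i-2b_i$, Proposition \ref{prop:markov} and (\ref{eqn:pareto}) give
\begin{equation}\label{eqn:laplace}
N\big[e^{-\lambda V-\lambda^{1/\alpha}Y}\,\big|\,\G\big]=G(\lambda^{1/\alpha},\lambda)\qquad\text{for }\operatorname{Re}\lambda\ge0 .
\end{equation}
We set
\begin{equation}\label{eqn:w}
w_{j,k}=\frac{|\Gamma(-1/\alpha)|}{\Gamma\big(-\frac{j+1}{\alpha}-k\big)}\,G_{j+1,k},\qquad\qquad\mu_{j,k}(F)=N[F\,w_{j,k}\one_A],
\end{equation}
where $1/\Gamma$ vanishes at the poles of $\Gamma$. By Lemma \ref{lem:read}, each $w_{j,k}$ is a function of the ball. Expanding $\log G(s,0)$ to second order gives $G_{1,0}=-M$ and $G_{2,0}=Q/2$, where
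\begin{equation}\label{eqn:Q}
M=\sum_{i\text{ short}}(\Delta_i-2b_i)+\frac{2(\alpha+1)}{\alpha-1}\sum_{i\text{ long}}b_i,\qquad
Q=M^2-\frac{16\alpha}{(\alpha-1)^2(2-\alpha)}\sum_{i\text{ long}}b_i^2 .
\end{equation}
Note that $Q=0$ off $A$. Also $w_{0,0}=M=N[Y\mid\G]$, so that $\mu_{0,0}=\bP^\infty$ by (\ref{eqn:density}).

\begin{proposition}\label{prop:series}
Let $f(\ell)=N[q_Y(\ell-V)\mid\G]$. On $A$, we have $\sum_{j,k}|w_{j,k}|(2Z)^{-j-\alpha k}\le CZ$, and
\[
\frac{f(\ell)}{n(\ell)}=\sum_{j,k\ge0}w_{j,k}\,\eps^{j+\alpha k}\qquad\text{whenever }2Z\eps\le1 .
\]
\end{proposition}

We first deduce the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:expansion}, assuming Proposition \ref{prop:series}]
We claim that, on $A$,
\begin{equation}\label{eqn:pointwise}
\Big|\one_{\{V\le\ell/2\}}\frac{f(\ell)}{n(\ell)}-\sum_{j+\alpha k<m}w_{j,k}\,\eps^{j+\alpha k}\Big|\le CZ\,(2Z\eps)^m .
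\end{equation}
If $2Z\eps\le1$, then $V\le Z\le\ell/2$, and the proposition bounds the rest of the series by $CZ(2Z\eps)^m$. If $2Z\eps>1$, we bound the two terms separately. The first is at most $CM\le CZ$ by (\ref{eqn:q}), and the second is at most $CZ(2Z\eps)^m$ by the proposition.

Integrating (\ref{eqn:pointwise}) and using Proposition \ref{prop:density}, the norm in the theorem is at most
\[
C\eps^mN[Z^{m+1}\one_A]+\bP^\ell(V>\ell/2)=O(\eps^m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV} for $\dd=d$]
Taking $m=\alpha$ in Theorem \ref{thm:expansion} gives $2D_d(1,\ell)=\eps\|\mu_{1,0}\|+O(\eps^\alpha)$. Since $w_{1,0}$ is a function of the ball, $\|\mu_{1,0}\|=N[|w_{1,0}|\one_A]=2\kappa_d$, which is finite.

It remains to show that $N(Q\ne0)>0$. In (\ref{eqn:insert}), insert a short cut loop of length $x\in(2b,4b)$, where $b=1-H_t$. Its inner forest lives on $[-b,b]$, and has a law that does not depend on $x$. When $\omega$, $t$ and the inner forest are fixed, $Q$ is a strictly increasing function of $x$, so it vanishes for at most one $x$. Hence $Q\ne0$ almost everywhere on the event that a short cut loop exists. By (\ref{eqn:insert}), this event has positive measure.
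\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:series}]
Put $\eps_0=1/(2Z)$, so that $\eps_0^\alpha\le\eps_0$. By (\ref{eqn:Gbound}),
\begin{equation}\label{eqn:abs}
\sum_{j,k}|G_{j,k}|\,\Gamma\Big(1+\frac j\alpha+k\Big)\eps_0^{j+\alpha k}\le\int_0^\infty\exp\Big\{-x+\frac{x^{1/\alpha}}2+\frac x2\Big\}dx<\infty .
\end{equation}
Together with the reflection formula $1/\Gamma(-\theta)=-\pi^{-1}\sin(\pi\theta)\Gamma(1+\theta)$, this proves the first assertion.

Now let $\eps\le\eps_0$, so that $\ell\ge2Z$. We have $Y\ge y_*:=y_1\wedge2b_1$, and $y_*$ is positive and $\G$-measurable. For $\lambda$ on the imaginary axis, therefore,
\begin{equation}\label{eqn:decay}
\big|e^{-\lambda V-\lambda^{1/\alpha}Y}\big|\le\exp\big\{-y_*|\lambda|^{1/\alpha}\cos\tfrac{\pi}{2\alpha}\big\}.
\end{equation}
We apply Fourier inversion to $q_Y(\ell-V)$ and take conditional expectations, which (\ref{eqn:decay}) justifies. By (\ref{eqn:laplace}),
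\[
f(\ell)=\frac1\pi\operatorname{Im}\int_0^{i\infty}\Psi(\lambda)\,d\lambda,\qquad\text{where }\Psi(\lambda)=e^{\lambda\ell}G(\lambda^{1/\alpha},\lambda).
\]

The function $\lambda^2\Psi(\lambda)$ is analytic in the quadrant $\frac\pi2<\arg\lambda<\pi$ and continuous on its closure. It is of exponential type by (\ref{eqn:Gbound}). It is bounded on the imaginary axis by (\ref{eqn:decay}), and on the negative real axis by (\ref{eqn:Gbound}), since $\ell>Z$. By the Phragm\'en--Lindel\"of principle, it is bounded in the quadrant. We may thus rotate the contour to the negative real axis, obtaining
\[
f(\ell)=-\frac1\pi\int_0^\infty e^{-x\ell}\operatorname{Im}G\big(x^{1/\alpha}e^{i\pi/\alpha},-x\big)\,dx=\sum_{j,k\ge0}G_{j,k}\,\frac{\ell^{-1-j/\alpha-k}}{\Gamma(-j/\alpha-k)} .
\]
Termwise integration is justified by (\ref{eqn:abs}). The terms with $j=0$ vanish, and dividing by $n(\ell)$ gives the result.
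\end{proof}

\subsection{Proof of Theorem \ref{thm:W}}
We again allow either metric. By Kantorovich--Rubinstein duality, $W_{\dd}(\ell)$ is the supremum of $\bP^\ell(F)-\bP^\infty(F)$ over $1$-Lipschitz functions $F$ on $\mathbb{F}^c$. We may normalise $F$ to vanish at the one-point space of zero mass, and then $|F|\le1+V$ on unit balls. The upper bound thus follows from the next proposition.

\begin{proposition}\label{prop:lip}
For every such $F$, the quantity $\eps^{-1}(\bP^\ell(F)-\bP^\infty(F))$ converges as $\ell\to\infty$. It is bounded uniformly over $F$ and $\ell\ge1$.
\end{proposition}

For the proof, we need to know that the exact length of a large loop has little effect on a Lipschitz function. Fix $\omega$ and $t$ with $b=1-H_t>0$. Let $\bar F(x)$ be the mean value of $F$ on the unit ball after a loop of length $x$, carrying an independent forest, is attached at $\bp(t)$. Define $\bar F(\infty)$ in the same way, attaching instead the Euclidean segment $[-b,b]$ by its midpoint.

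\begin{lemma}\label{lem:straighten}
We have $|\bar F(\infty)|\le C(1+V(\omega))$ and $|\bar F(x)-\bar F(\infty)|\le C\log(2+x)/(1+x)$ for all $x>0$.
\end{lemma}
\begin{proof}
In either construction, the part added to the ball lies within distance $1$ of $\bp(t)$. By (\ref{eqn:inner}), its expected mass is at most $4U(1)$. Hence $\bar F(x)$ and $\bar F(\infty)$ are both within a constant of the value of $F$ for $\omega$. This proves the first bound, and the second for $x\le8$. If $x>8$ and $\dd=d$, then $\bar F(x)=\bar F(\infty)$.

Suppose that $x>8$ and $\dd=R$. We parametrise the inner arc by the signed resistance $z\in[-b,b]$ to the base point. In this coordinate the length measure has density $(1-4|z|/x)^{-1/2}\in[1,1+C/x]$, and the resistance between $z$ and $z'$ is within $C/x$ of $|z-z'|$. We can therefore realise the forest on the inner arc as the forest on the segment, together with an independent extra forest of length at most $C/x$.

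Each looptree of the common forest is at the same distance from the root in both spaces, and so contributes the same subset to both balls. Without the extra forest, the two balls are thus within $d_{GHP}$-distance $C/x$. The extra forest adds an expected mass of at most $CU(1)/x$. Since $N(\sup H>h)\le C/h$, the expected Hausdorff distance that it adds is at most $\int_0^1(1\wedge\frac{C}{xh})\,dh\le C\log(2+x)/x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lip}]
Set $\phi_\eps(x)=x(g(\eps x)-1)/\eps$. Then $|\phi_\eps(x)|\le Cx^2$, $|\phi_\eps'(x)|\le Cx$, and $\phi_\eps(x)\to g'(0)x^2$ as $\eps\downarrow0$. By Proposition \ref{prop:density}, the quantity in question equals
\[
N\Big[F\Big(\phi_\eps(Y)-\sum_i\phi_\eps(y_i)\Big)\Big]+N\Big[F\sum_i\phi_\eps(y_i)\Big]+O(\eps^{\alpha-1}).
\]
In the first term, the integrand converges pointwise and is bounded by $C(1+V)Y_2$. This is integrable by Lemma \ref{lem:moments}.

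For the second term we use (\ref{eqn:insert}), and subtract $\bar F(\infty)\int\phi_\eps\,d\Pi$, which is zero by Lemma \ref{lem:cancel}. Writing $y=y(1-H_t,x)$, we obtain
\[
\int N(d\omega)\int_0^\zeta dt\,\one_{\{H_t<1\}}\int\Pi(dx)\Big\{\phi_\eps(y)\big(\bar F(x)-\bar F(\infty)\big)+\big(\phi_\eps(y)-\phi_\eps(x)\big)\bar F(\infty)\Big\}.
\]
The expression in braces converges pointwise. By Lemma \ref{lem:straighten} and (\ref{eqn:inner}), it is bounded by
\[
C(1+V(\omega))\,\frac{x^2\log(2+x)}{1+x}.
\]
This bound is integrable, since $1<\alpha<2$ and $N[V+V^2]<\infty$. Both assertions follow by dominated convergence.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:W}]
We apply Proposition \ref{prop:lip} to $F=V$. Writing $m(\ell)=\bP^\ell(V)$, it gives
\[
m(\ell)=m_0+m_1\ell^{-1/\alpha}+o(\ell^{-1/\alpha})
\]
for some $m_0$ and $m_1$. Since $m(\ell)\le\ell$, it also gives $|m(\ell)-m_0|\le C(1\wedge\ell^{-1/\alpha})$ for all $\ell>0$. As $W_{\dd}(\ell)\ge|m(\ell)-m_0|$, it suffices to show that $m_1\ne0$.

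Suppose that $m_1=0$. By scaling,
\[
J(\ell):=N_{(\ell)}\Big[\int_0^\ell e^{-H_t}dt\Big]=\int_0^\infty e^{-r}r^\alpha\,m(\ell r^{-\alpha})\,dr .
\]
Hence $J$ is bounded, and $J(\ell)=J_0+o(\ell^{-1/\alpha})$ for a constant $J_0$, by dominated convergence. Thus $(J(\ell)-J_0)n(\ell)=o(\ell^{-1-2/\alpha})$, where $1<2/\alpha<2$. Taking $\lambda=s^\alpha$ in (\ref{eqn:U}), we deduce that, as $s\downarrow0$,
\begin{equation}\label{eqn:contra}
\frac1{\Phi(0)}-\frac1{\Phi(s)}=\int_0^\infty(1-e^{-\lambda\ell})J(\ell)n(\ell)\,d\ell=J_0s+J_1s^\alpha+o(s^2),
\end{equation}
where $J_1=\int_0^\infty\ell\,(J(\ell)-J_0)n(\ell)\,d\ell$.

On the other hand, $\Phi$ can be computed. For $\dd=d$ we have $\Phi(s)=\Phi(0)(1+2s)^\alpha-2s^\alpha$. For $\dd=R$, the substitution $v=|1-2z|(1+4s)^{-1/2}$ gives
\[
\Phi(s)=\alpha4^{1-\alpha}(1+4s)^{\alpha-\frac12}\int_0^{(1+4s)^{-1/2}}(1-v^2)^{\alpha-1}dv=\Phi(0)(1+4s)^{\alpha-\frac12}-2s^\alpha+O(s^{1+\alpha}).
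\]
In both cases there are $a,\theta>0$ such that
\[
\frac1{\Phi(s)}=\frac{(1+as)^{-\theta}}{\Phi(0)}+\frac{2s^\alpha}{\Phi(0)^2}+O(s^{1+\alpha}).
\]
The coefficient of $s^2$ here is not zero, which contradicts (\ref{eqn:contra}).
\end{proof}

\section{Applications to couplings and volume limits}\label{sctn:applications}
\begin{proof}[Proof of Corollary \ref{cor:range}]
(i) A ball determines all smaller balls around the root, so $D_{\dd}$ is a non-decreasing function of $\eps$. The two-sided bound therefore follows from Theorem \ref{thm:TV}. For the last assertion, take $\ell=1$. The mass of $\B_r(\La^1)$ is at most $1$, whereas that of $\B_r(\La^\infty)$ tends to infinity almost surely as $r\to\infty$.

(ii) We use Goldstein's maximal coupling theorem \cite{Gol79}. It states that two random sequences in a Polish space can be coupled so that, for every $k$, the probability that they differ at some index $j\ge k$ equals the total variation distance between the laws of the sequences shifted by $k$. We apply it to $(\B_{2^{-k}}(\La^\ell))_{k\ge0}$ and $(\B_{2^{-k}}(\La^\infty))_{k\ge0}$, and then sample each looptree given its sequence of balls. In this coupling the balls of radius $2^{-k}$ differ with probability $D_{\dd}(2^{-k},\ell)$, which tends to zero.
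\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:volume}]
The measure $U$ has no atoms, so $N[\int_0^\zeta\one_{\{H_t=h\}}dt]=0$ for every $h\in\R$. Apply the Markov property of Section \ref{sctn:decomp} at a time $s$. Each looptree of the remaining forest is grafted at a distance from the root that is determined by its position and by the past. The Mecke formula therefore gives
\[
N\Big[\int_0^\zeta ds\int_s^\zeta dt\,\one_{\{H_s=H_t\}}\Big]=0 .
\]
Hence the image of $\nu$ under $H$ has no atoms, $N$-almost everywhere; that is, the volume process is continuous. By scaling, this holds under every $N_{(\ell)}$. By (\ref{eqn:density}), $V^\infty$ is almost surely continuous on $[0,1]$, and so on $[0,\infty)$ by scaling.

Finally, $(r^{-\alpha}V^1_{rt})_{t\le T}$ has the law of $(V^{\ell}_t)_{t\le T}$ with $\ell=r^{-\alpha}$, and the latter is a measurable function of $\B_T(\La^\ell)$. The total variation distance is thus at most $D_{\dd}(T,r^{-\alpha})\le C(rT)^\beta$, by Corollary \ref{cor:range}.
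\end{proof}

\end{document}
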